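\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\numlev}{\mathrm{lev}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}
\title{Random cyclic dynamical systems and gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotate each of $n$ random points of the circle $\RR/\ZZ$ by $r$ and round it back to the preceding sample point. Adamaszek, Adams and Motta proved that the expected fraction of periodic points of this map tends to $\frac1q$ for $r=\frac pq$ and to $0$ for $r$ irrational, and that in the rational case there is asymptotically almost surely a single periodic orbit. We give a short proof which treats the three statements together. Periodic points are counted by the gaps between neighbors that never close, and the fate of a gap is decided by a fair game in which a gambler starts with one coin and stops at $0$ or $q$.
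\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Cyclic dynamical systems.}
Let $X$ be a nonempty finite subset of $S^1=\RR/\ZZ$ and let $0<r\le1$. For $x\in X$, let $f_r(x)$ be the last point of $X$ on the clockwise arc $[x,x+r)$. The map $f_r\colon X\to X$ is the \emph{cyclic dynamical system} of Adamaszek, Adams and Motta \cite{AAM}. We write $\per(X,r)$ for its number of periodic points. Whenever we write $r=\frac pq$, the fraction is in lowest terms.

\subsection*{Random samples --- the main result.}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{AAM}.

\begin{main}
Fix $0<r\le1$, and let $X_n$ consist of $n$ independent uniform points of $S^1$. The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The ratio $\expect[\per(X_n,r)]/n$ tends to $\frac1q$ if $r=\frac pq$, and to $0$ if $r$ is irrational.
\item[(b)] For rational $r$, the probability that $f_r$ has exactly one periodic orbit tends to $1$.
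\item[(c)] For $r$ of irrationality exponent $2$ and every $\varepsilon>0$, we have $\expect[\per(X_n,r)]=\Omega(n^{1/2-\varepsilon})$.
\end{itemize}
\end{main}

Parts (a) and (b) are Theorems~\ref{thm:rational} and~\ref{thm:irrational}, and part (c) is Theorem~\ref{thm:lower}. The only outside input is a pair of textbook facts about simple random walk, stated in Section~\ref{ss:prob}.

The idea is as follows. There are as many periodic points as there are pairs of neighbors whose trajectories never merge. Both trajectories of a pair lag further and further behind the rigid rotation, and we reveal their steps \emph{in order of increasing lag}. In this order each sample point is inspected only once, and the next step is equally likely to belong to either trajectory. The difference of the two step counts is therefore a simple random walk started at $1$. If it reaches $0$, the trajectories merge. If $r=\frac pq$ and it reaches $q$, one trajectory is a time shift of the other and they never merge. The second outcome has probability $\frac1q$, and both outcomes lead the two neighbors to the same periodic orbit.

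The proof gives exponentially small error terms for rational $r$. Section~\ref{sec:further}, which is not needed for the Main Theorem, recovers the finer statistics of \cite{AAM} and proves an upper bound $O(n^{3/4+\varepsilon})$ to accompany (c).

\subsection*{Related work.}
The closest work is the original proof \cite{AAM}, and we know of no other. It follows preimages one iteration at a time and proves that the resulting spacings are asymptotically independent exponential variables on three families of cones. It then integrates over the cones and sums the resulting generalized Catalan numbers by generating functions. A separate count of \emph{swift} points supplies the lower bound in (a). Our argument uses no limit law for spacings, no integrals, no generating functions and no structure theory of periodic orbits.

We owe several ideas to \cite{AAM}. Two neighboring trajectories are compared there, backwards in time. The Dyck paths found there are the losing plays of our game, and our winning position is a form of swiftness. The proof of (c) in \cite{AAM} is already short, and we reproduce that argument for completeness.

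Counting surviving particles by the gaps that have not closed is a standard device for coalescing random walks on a line; see Arratia \cite{Arratia} and Bramson and Griffeath \cite{BG}. Treating rotated copies of an arc as differently colored copies of one bin, as we do in Section~\ref{ss:prob}, resembles the treatment of random samples by Adamaszek and Adams \cite{AA}.

\subsection*{Motivation: Vietoris--Rips complexes.}
For $r<\frac12$, the periodic points of $f_r$ span the subcomplex to which the Vietoris--Rips complex of $X$ reduces when dominated vertices are deleted \cite[Section~6]{AAM}. The Main Theorem thus measures how far such a complex can be simplified. Park \cite{Park} has recently used periodic orbits to find the exact distribution of its homotopy type for each $n$. We do not use these results.

\section{Preliminaries on lifts and gaps}

\subsection{Lifting to the line}
Let $\Xt\subseteq\RR$ be the preimage of $X$, with clockwise corresponding to increasing. For any real $s$, let $s^-$ be the largest element of $\Xt$ strictly less than $s$. Define
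\[ F\colon\Xt\to\Xt,\qquad F(x)=(x+r)^-. \]
The map $F$ is nondecreasing, commutes with translation by $1$, satisfies $F(x)<x+r$, and reduces modulo $1$ to $f_r$.

\subsection{Counting with gaps}
\begin{definition}
The \emph{gap at} $x\in\Xt$ is the pair $(x^-,x)$. Its \emph{lifetime} $\tau(x)$ is the least $i$ with $F^i(x^-)=F^i(x)$, or $\infty$ if there is none. The gap is \emph{permanent} if $\tau(x)=\infty$. It is \emph{linked} if $F^a(x)-F^b(x^-)\in\ZZ$ for some $a,b\ge0$.
\end{definition}

These notions depend only on $x$ modulo $1$, so we may speak of the gaps of $X$.

\begin{lemma}\label{lem:gaps}
The number of gaps of $X$ with lifetime greater than $i$ is $|f_r^i(X)|$, and the number of permanent gaps is $\per(X,r)$. If all gaps are linked, then $f_r$ has exactly one periodic orbit.
\end{lemma}

\begin{proof}
Each nonempty fiber of $F^i$ is a finite run of consecutive points of $\Xt$, and $x$ is first in its run exactly when $\tau(x)>i$. So $F^i$ maps $\{x:\tau(x)>i\}$ bijectively onto $F^i(\Xt)$, and counting modulo $1$ gives the first claim. The second follows because $f_r^i(X)$ is the set of periodic points for all large $i$. For the third, the two ends of a linked gap eventually enter the same periodic orbit. Going around the circle, all points do.
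\end{proof}

\section{Deciding the fate of a gap}

\subsection{Probabilistic preliminaries}\label{ss:prob}
We use two facts about the simple symmetric random walk on $\ZZ$ started at $1$ \cite[Chapters~III and~XIV]{Feller}. It reaches $q\geq1$ before $0$ with probability $\frac1q$. It stays positive for $m\geq 1$ steps with probability $2^{-m}\binom{m}{\lfloor m/2\rfloor}\le m^{-1/2}$.

Rotate $X=X_n$ so that the first sampled point is $0$. The other $n-1$ points remain independent and uniform. If $r=\frac pq$, put $m=q$. If $r$ is irrational, put $q=\infty$ and fix any integer $m\ge1$. Let
\[ J=\{0,r,2r,\ldots,mr\}\subseteq S^1, \]
and let $\delta$ be the length of the shortest arc into which $J$ cuts the circle. The open arcs $(c-\delta,c)$ for $c\in J$ are disjoint and do not contain $0$. Ignoring ties, which have probability zero, list the sample points in these arcs as
\[ c_1-t_1,\ \ldots,\ c_N-t_N,\qquad c_k\in J,\qquad 0<t_1<\cdots<t_N<\delta. \]
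We call $c_k$ the \emph{label} and $t_k$ the \emph{lag} of the $k$-th point. The number $N$ is binomial with parameters $n-1$ and $|J|\delta$. For rational $r$ we have $|J|=q$ and $\delta=\frac1q$, so $N=n-1$ almost surely.

\begin{lemma}\label{lem:labels}
Given $N$, the labels $c_1,\ldots,c_N$ are independent and uniform on $J$.
\end{lemma}

\begin{proof}
The arcs have equal length, so a uniform point of their union has a uniform label which is independent of its lag. Sorting the points by lag therefore leaves the labels independent and uniform.
\end{proof}

Append further independent uniform labels $c_{N+1},c_{N+2},\ldots$. The resulting infinite sequence is independent of $N$, and its law does not depend on $n$.

\subsection{A fair game}
Picture two runners who start at $r$ and at $0$ and move counterclockwise at unit speed. Each jumps forward by $r$ on reaching a sample point. At time $t$ they are at $ar-t$ and $br-t$ for some integers $a$ and $b$, which evolve as follows.

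\begin{definition}\label{def:game}
The \emph{game} starts from $(a,b)=(1,0)$. In round $k=1,2,\ldots$ we increase $a$ by one if $c_k=ar$ in $S^1$, and we increase $b$ by one if $c_k=br$ in $S^1$. The game stops as soon as it is
\[ \text{\emph{lost}: } a=b,\qquad\text{\emph{won}: } a-b=q,\qquad\text{or \emph{abandoned}: } ar\notin J. \]
Let $T\geq0$ be the number of rounds played.
\end{definition}

\begin{lemma}\label{lem:game}
For all $j\geq1$ we have $\prob[T>jm]\le(1-|J|^{-m})^j$. If $r=\frac pq$, then the game is never abandoned, and it is won with probability $\frac1q$. If $r$ is irrational, then the game is never won, and it is abandoned with probability at most $m^{-1/2}$.
\end{lemma}

\begin{proof}
While the game runs we have $0\le b<a$ and $a-b<q$, so $ar$ and $br$ are distinct elements of $J$. In each round, then, one label raises $a-b$, another lowers it, and the rest do nothing. Apart from idle rounds, $a-b$ is a simple symmetric random walk started at $1$. From any position, at most $m$ consecutive increases of $a$ end the game, which gives the bound on $T$.

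For rational $r$ the set $J$ contains all multiples of $r$, so the walk runs until it reaches $0$ or $q$. For irrational $r$, abandonment means $a=m+1$, which requires the walk to stay positive for at least $m$ steps.
\end{proof}

\subsection{The game follows the dynamics}
The next statement is deterministic. Its hypothesis says that the game uses none of the appended labels.

\begin{proposition}\label{prop:fate}
Suppose $T\le N$. If the game is lost, then the gap at $0$ is linked and not permanent. If the game is won, then the gap at $0$ is linked and permanent.
\end{proposition}

\begin{proof}
Put $t_0=0$. We claim that after round $k$, for $0\le k\le T$,
\begin{equation}\label{eq:invariant}
F^a(0)=(ar-t_k)^-\qquad\text{and}\qquad F^b(0^-)=(br-t_k)^-.
\end{equation}
For $k=0$ this reads $F(0)=r^-$ and $0^-=0^-$. Suppose it holds after round $k-1$, and consider the interval $[ar-t_k,\,ar-t_{k-1})$, which projects into the arc with label $ar\in J$.
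\begin{itemize}
\item If $c_k\ne ar$, the interval contains no point of $\Xt$. Then $a$ is unchanged and $(ar-t_{k-1})^-=(ar-t_k)^-$.
\item If $c_k=ar$, its left endpoint is its only point of $\Xt$. Then $F^a(0)=ar-t_k$, and so $F^{a+1}(0)=((a+1)r-t_k)^-$.
\end{itemize}
The same argument applies to $b$, which proves \eqref{eq:invariant}.

Now take $k=T$. If $a=b$, then $F^a(0)=F^a(0^-)$, so the gap is linked and not permanent. If $a=b+q$, then $ar=br+p$, and hence
\begin{equation}\label{eq:win}
F^{i+q}(0)=F^i(0^-)+p
\end{equation}
for $i=b$ and therefore for all $i\ge b$. So the gap is linked. Since $q$ steps of $F$ advance a point by less than $qr=p$, equation \eqref{eq:win} also gives $F^i(0^-)<F^i(0)$ for all $i\ge b$. So the gap is permanent.
\end{proof}

\section{The fraction of periodic points and the number of orbits}

By Lemma~\ref{lem:gaps} and the symmetry among the $n$ sample points,
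\begin{equation}\label{eq:mean}
\frac{\expect[\per(X_n,r)]}{n}=\prob[\text{the gap at $0$ is permanent}].
\end{equation}

\begin{theorem}\label{thm:rational}
Let $r=\frac pq$ and $n\geq 2$, and put $\eta_n=(1-q^{-q})^{\lfloor(n-1)/q\rfloor}$. Then
\[ \Bigl|\frac{\expect[\per(X_n,r)]}{n}-\frac1q\Bigr|\le\eta_n\qquad\text{and}\qquad\prob[f_r\text{ has more than one periodic orbit}]\le n\eta_n. \]
In particular, both quantities tend to $0$ exponentially fast.
\end{theorem}

\begin{proof}
Here $N=n-1$, so $\prob[T>N]\le\eta_n$ by Lemma~\ref{lem:game}. Outside this event, Proposition~\ref{prop:fate} shows that the gap at $0$ is linked, and that it is permanent exactly when the game is won. The game is won with probability $\frac1q$, so \eqref{eq:mean} gives the first bound. By symmetry and the union bound, all $n$ gaps are linked with probability at least $1-n\eta_n$. Lemma~\ref{lem:gaps} gives the second bound.
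\end{proof}

\begin{theorem}\label{thm:irrational}
If $r$ is irrational, then $\expect[\per(X_n,r)]/n\to0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fate}, the gap at $0$ can be permanent only if the game is abandoned or $T>N$. So \eqref{eq:mean} and Lemma~\ref{lem:game} give
\begin{equation}\label{eq:upper}
\frac{\expect[\per(X_n,r)]}{n}\le m^{-1/2}+\prob[T>N].
\end{equation}
For fixed $m$, the variable $T$ is finite with a law that does not depend on $n$, while $N\to\infty$ in probability. Hence $\prob[T>N]\to0$ as $n\to\infty$. Since $m$ is arbitrary, the result follows.
\end{proof}

\begin{example}
For $r=\frac12$ the game always ends in its first round. So for every $n\ge2$ we have exactly $\expect[\per(X_n,\frac12)]=\frac n2$, and there is almost surely one periodic orbit.
\end{example}

\section{A lower bound for $r$ irrational}

The \emph{irrationality exponent} of $r$ is the supremum of those $\alpha$ for which $0<|r-\frac w\ell|<\ell^{-\alpha}$ holds for infinitely many pairs of integers $w$ and $\ell\ge1$. If it equals $2$, then $r$ is irrational, and for each $\alpha>2$ there is a $\kappa>0$ such that
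\begin{equation}\label{eq:dioph}
\Bigl|r-\frac w\ell\Bigr|\ge\kappa\,\ell^{-\alpha}\qquad\text{for all integers $w$ and $\ell\ge1$}.
\end{equation}
The following argument is that of \cite[Section~5]{AAM}.

\begin{theorem}\label{thm:lower}
If $r$ has irrationality exponent $2$ and $\varepsilon>0$, then $\prob[\per(X_n,r)>n^{1/2-\varepsilon}]\to1$. In particular $\expect[\per(X_n,r)]=\Omega(n^{1/2-\varepsilon})$.
\end{theorem}

\begin{proof}
Choose $\alpha>2$ with $\frac1\alpha>\frac12-\varepsilon$, and let $M$ be the length of the longest gap. Every step satisfies $r-M\le F(x)-x<r$. A periodic orbit of length $\ell$ has $F^\ell(x)=x+w$ for some integer $w$, so $0<r-\frac w\ell\le M$. By \eqref{eq:dioph},
\[ \per(X_n,r)\ge\ell\ge(\kappa/M)^{1/\alpha}. \]
The union bound gives $\prob[M>\frac{2\ln n}{n}]\le n(1-\frac{2\ln n}{n})^{n-1}\to0$. Finally, $(\frac{\kappa n}{2\ln n})^{1/\alpha}>n^{1/2-\varepsilon}$ for large $n$.
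\end{proof}

This completes the proof of the Main Theorem.

\section{Further consequences of the game}\label{sec:further}

\subsection{Levels and Catalan numbers}
Let $\numlev_i(X,r)=|f_r^i(X)\setminus f_r^{i+1}(X)|$. Let $C_{i,h}$ be the number of Dyck paths with $2i$ steps and height at most $h$. Thus $C_{i,\infty}$ is the $i$-th Catalan number and $C_{i,-1}=0$. We keep the convention that $q=\infty$ for irrational $r$.

\begin{theorem}[{\cite[Theorem~4.3]{AAM}}]
For each $i\ge0$ we have $\expect[\numlev_i(X_n,r)]/n\to C_{i,q-2}/2^{2i+1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gaps}, the ratio equals $\prob[\tau(0)=i+1]$. Let $L_i$ be the event that the game is lost with $a=b=i+1$. On $L_i\cap\{T\le N\}$, the proof of Proposition~\ref{prop:fate} gives $F^{i+1}(0^-)=F^{i+1}(0)$ and
\[ F^i(0^-)=ir-t_T<ir-t_k=F^i(0), \]
where $k<T$ is the round in which $a$ became $i+1$ (or $k=0$ if $i=0$). So $\tau(0)=i+1$. Since this holds for every $i$, the events $L_i$ and $\{\tau(0)=i+1\}$ agree unless $T>N$ or the game is abandoned.

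In the irrational case take $m>i$. Then $L_i$ says that the walk makes $2i$ steps within $\{1,\ldots,q-1\}$, ending at $1$, and then steps down. Hence $\prob[L_i]=C_{i,q-2}/2^{2i+1}$. Let $n\to\infty$ and then, in the irrational case, $m\to\infty$.
\end{proof}

\subsection{The winding number of the orbit}
The \emph{winding number} of a periodic orbit of length $\ell$ is the integer $w$ with $F^\ell(x)=x+w$ on its lifts.

\begin{proposition}[{\cite[Theorem~4.7]{AAM}}]
If $r=\frac pq$, then asymptotically almost surely the unique periodic orbit satisfies $\ell p-wq=1$.
\end{proposition}

\begin{proof}
With probability at least $1-n\eta_n$, the games based at all $n$ sample points have $T\le N$. Assume this. Enumerate the lifts of the periodic points increasingly as $(y_j)_{j\in\ZZ}$, so that $y_{j+\ell}=y_j+1$. The map $F$ is an increasing bijection of this set, so it shifts the indices by a constant, and that constant is $w$.

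Some gap is permanent, say the gap at $0$, and its game is won. For large $i$ the image of the monotone map $F^i$ is $\{y_j:j\in\ZZ\}$, so $F^i(0^-)=y_{j-1}$ and $F^i(0)=y_j$ for some $j$. Now \eqref{eq:win} reads $j+qw=j-1+p\ell$.
\end{proof}

\subsection{An upper bound for $r$ irrational}
Letting $m$ grow with $n$ in \eqref{eq:upper} improves the bound $o(n)$ of \cite{AAM}.

\begin{theorem}
If $r$ has irrationality exponent $2$, then $\expect[\per(X_n,r)]=O(n^{3/4+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Fix $\alpha>2$. By \eqref{eq:dioph} we have $\delta\ge\kappa m^{1-\alpha}$. For large $n$ take $m=\lfloor(\kappa(n-1)/2)^{1/\alpha}\rfloor$, so that $(n-1)\delta\ge2m$.

Call a round \emph{active} if it changes $a$ or $b$. While the game runs, each round is active with probability $\frac{2}{m+1}$, regardless of the past. After it stops, declare rounds active independently with the same probability. The number $B$ of active rounds among the first $N$ is then binomial with parameters $n-1$ and $2\delta$, so its mean $\mu$ is at least $4m$.

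If $T>N$, then $b<a\le m$ after round $N$, and so $B<2m\le\mu/2$. By Chebyshev's inequality this has probability at most $4/\mu\le1/m$. Now \eqref{eq:upper} gives $\expect[\per(X_n,r)]\le2nm^{-1/2}=O(n^{1-1/(2\alpha)})$, and we take $\alpha$ close to $2$.
\end{proof}

\end{document}
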